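# Exact Ramsey numbers for degree-monotone paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_k(m)$ be the $k$-colour Ramsey number for degree-monotone paths on $m$ vertices. Caro, Yuster and Zarb determined it up to a factor of 2. We prove that $M_k(m)=(m-1)^k+1$ for all $k\ge4$ and $m\ge4$, for $k=3$ and $m\ge9$, and for $k=2$ and $m\ge16$. We also prove the corresponding off-diagonal formulas. The case $k=2$ disproves their conjecture. For paths on three vertices we show that $M_k(3)$ is within 1 of $2^k-\lceil k/2\rceil$ for all large $k$, which solves one of their problems.

## 1. Introduction

A path $v_1\dots v_m$ in a graph $G$ is *degree-monotone* if $\deg_G(v_1)\le\dots\le\deg_G(v_m)$. Let $\mathrm{mp}(G)$ be the largest number of vertices in such a path.

In a $k$-edge-colouring of $K_n$, let $G_i$ be the spanning subgraph of colour $i$, and let $d_i(v)$ be the degree of $v$ in $G_i$. Call the colouring *$(q_1,\dots,q_k)$-good* if $\mathrm{mp}(G_i)\le q_i$ for every $i$. The Ramsey number $M(m_1,\dots,m_k)$ is one more than the largest $n$ for which $K_n$ has an $(m_1-1,\dots,m_k-1)$-good colouring. We write $M_k(m)$ when all $m_i$ equal $m$.

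### Previous results

Caro, Yuster and Zarb [1] introduced these numbers. For $k\ge2$ and $m,m_i\ge3$ they proved

$$\frac{(m-1)^k}{2}+\frac{m-1}{2}+1\le M_k(m)\le (m-1)^k+1,\qquad M(m_1,\dots,m_k)\le\prod_{i=1}^k(m_i-1)+1. \tag{1}$$

They also showed that $M_2(3)=4$, $M_3(3)=8$, $M(3,m)=2(m-1)$, $M_2(4)=7$ (by computer), and

$$\tfrac34\,2^k+2\le M_k(3)\le 2^k-1\qquad(k\ge4). \tag{2}$$

They asked whether $\lim_{k\to\infty} M_k(3)/2^k$ exists and what it is [1, Problem 5.2]. They conjectured that for every constant $C$ we have $M_2(m)\le(m-1)^2-C$ for all large $m$ [1, Conjecture 5.3].

To my knowledge, (1) and (2) are the best bounds previously known. The recent paper of Caro and Tuza [2] concerns the Turán problem for these paths.

### New results

**Theorem 1.** The equality
$$M(m_1,\dots,m_k)=\prod_{i=1}^k(m_i-1)+1$$
holds in each of the following cases:

- (a) $k\ge4$ and all $m_i\ge4$;
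- (b) $k=3$ and all $m_i\ge9$;
- (c) $k=2$ and $m_1,m_2\ge16$.

Moreover, $M_2(m)\ge(m-1)^2-2$ for all $m\ge6$.

In particular, the conjecture in [1] is false. By (2), the condition $m_i\ge4$ in (a) cannot be weakened to $m_i\geq 3$.

**Theorem 2.** For every $k\ge2$ with $k\notin\{3,5\}$,
$$M_k(3)\le 2^k-\lceil k/2\rceil+1 .$$
For every sufficiently large $k$,
$$M_k(3)\ge 2^k-\lceil k/2\rceil-1 .$$
In particular, $M_k(3)/2^k\to1$.

Among the diagonal numbers with $m\ge4$, only sixteen remain undetermined: $k=2$ with $5\le m\le15$, and $k=3$ with $4\le m\le8$.

The upper bound in Theorem 1 is (1), and we recall its short proof. Put $q_i=m_i-1$ and $[q]=\{1,\dots,q\}$. Given a good colouring, order the vertices by $d_i$, breaking ties arbitrarily. Let $\ell_i(v)\in[q_i]$ be the largest order of a colour-$i$ path that increases in this ordering and ends at $v$. The ends of an edge of colour $i$ have different values of $\ell_i$, so $v\mapsto(\ell_1(v),\dots,\ell_k(v))$ is injective.

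For the equalities in Theorem 1 it therefore suffices to construct good colourings on exactly $q_1\cdots q_k$ vertices. Sections 2 and 3 do this explicitly. Sections 4 and 5 prove Theorem 2.

## 2. Three or more colours

All multigraphs are loopless.

**Lemma 3.** For every $q\ge3$ there is a multigraph $F_q$ on $[q]$, with multiplicities at most 2, whose degree function $f=f_q$ is strictly increasing and has the following properties.

1. $f(q)-f(1)\le q$, with equality if $q\ge5$.
2. The double edges form a graph of maximum degree at most 2, and $|f(x)-f(x')|\le q-2$ for each double edge $xx'$.
3. Some fixed-point-free permutation $\pi$ of $[q]$ satisfies $f(\pi(x))\ge f(x)-1$ for all $x$.

*Proof.* Join distinct $x,x'$ when $x+x'>q$, and let $T=\{x:x>q/2\}$. The degree of $x$ is now $x-1$ if $x\in T$, and $x$ otherwise.

If $q\in\{3,4\}$, add one edge between the two vertices of $T$. Then $f(x)=x$ for all $x$. If $q\ge5$, add a cycle with vertex set $T$. Then $f(x)=x+1$ on $T$ and $f(x)=x$ elsewhere. Properties 1 and 2 follow.

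For property 3, let $\pi$ be the cyclic downward shift of $[q]$ if $q\le4$. If $q\ge5$, shift each of the intervals $T$ and $[q]\setminus T$ cyclically downward. Both have at least two elements. ∎

### 2.1 A recolouring scheme

Let $k\ge3$. Permuting colours, assume $q_1\ge\dots\ge q_k\ge3$, and let $V=[q_1]\times\dots\times[q_k]$.

We start from the standard product colouring, in which $uv$ has as its colour the largest $i$ with $u_i\ne v_i$. Every colour class is regular. *Layer $z$* is the set $\{v:v_k=z\}$. A *cross edge* joins different layers, so all cross edges initially have colour $k$.

Fix a strictly increasing function $a:[q_1]\to\mathbb Z$. For $2\le j\le k-1$, fix a multigraph $B_j$ on $[q_j]$ with multiplicities at most 2 and strictly increasing degree function $b_j$. Put
$$\Phi(v)=a(v_1)+\sum_{j=2}^{k-1}b_j(v_j).$$
Call a pair $uv$ *aligned* if $(u_1-v_1)(\Phi(u)-\Phi(v))>0$.

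**Lemma 4.** Suppose that some cross edges are recoloured so that every vertex $v$ meets exactly $a(v_1)+c_1(v_k)$ cross edges of colour 1, and exactly $c_j(v_k)$ cross edges of colour $j$ for $2\le j\le k-1$. Here the $c_j$ are functions on $[q_k]$. Suppose also that the following hold.

- **(A)** If $s\in\{1,2\}$ and $y<y'$ are joined by at least $s$ edges of $B_j$, then
$$a(x+q_1-s)-a(x)>b_j(y')-b_j(y)\qquad(1\le x\le s).$$
- **(B)** Each cross edge of colour $j<k$ joins two layers with the same value of $c_j$. It is aligned if $j=1$, and its ends differ in coordinate $j$ if $j\ge2$.
- **(C)** The numbers $c(z)=\sum_{j<k}c_j(z)$, for $z\in[q_k]$, differ pairwise by more than $a(q_1)-a(1)$.

Then the complete graph on $V$ has a $(q_1,\dots,q_k)$-good colouring.

*Proof.* We also recolour some edges inside the layers. For each $j$, each pair $y<y'$ of multiplicity $\mu$ in $B_j$, and each $1\le s\le\mu$, give colour 1 to all edges $uv$ with
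$$u_j=y,\qquad v_j=y',\qquad v_1\equiv u_1+s \pmod{q_1},$$
and with all other coordinates equal. These edges had colour $j$, and each vertex $v$ meets exactly $b_j(v_j)$ of them.

They are all aligned. If $v_1=u_1+s$, this holds because $a$ and $b_j$ are increasing. Otherwise $u_1=v_1+q_1-s$, and (A) gives $\Phi(u)>\Phi(v)$.

For suitable constants $C_i$, the final degrees are
$$\begin{aligned}
d_1(v)&=C_1+\Phi(v)+c_1(v_k),\\
d_j(v)&=C_j-b_j(v_j)+c_j(v_k)\qquad(2\le j\le k-1),\\
d_k(v)&=C_k-a(v_1)-c(v_k).
\end{aligned}$$

Every edge of colour 1, including the original ones, is aligned and has the same value of $c_1$ at both ends. So the first coordinate strictly increases along any degree-monotone path of colour 1.

For $2\le j\le k-1$, the ends of an edge of colour $j$ differ in coordinate $j$ and have the same value of $c_j$. So coordinate $j$ strictly decreases along any degree-monotone path of colour $j$.

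Edges of colour $k$ join different layers. By (C), $c(v_k)$ strictly decreases along any degree-monotone path of colour $k$.

Hence $\mathrm{mp}(G_i)\le q_i$ for all $i$. ∎

For $\tau\in\mathbb Z_{q_1}\times\dots\times\mathbb Z_{q_{k-1}}$, the *$\tau$-matching* between layers $z$ and $z+1$ joins each $(w,z)$ to $(w+\tau,z+1)$. Different values of $\tau$ give edge-disjoint perfect matchings between these layers.

### 2.2 Proof of Theorem 1(a)

Let $k\ge4$. Take $a=2f_{q_1}$ and $B_j=F_{q_j}$. The left side of (A) is at least $2(q_1-s)$. The right side is at most $q_1$ if $s=1$, and at most $q_1-2$ if $s=2$. Since $q_1\geq 3$, (A) holds.

*Cross edges of colour 1.* Let $\pi$ be the permutation of $[q_2]$ from Lemma 3. For each adjacent pair $x<x'$ of $F_{q_1}$, give colour 1 to all $uv$ with
$$u_1=x,\quad v_1=x',\quad v_2=u_2,\quad v_j=u_j\ \ (3\le j<k),\quad v_k\equiv u_k\pm1\pmod{q_k}.$$
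If $xx'$ is a double edge, also do this with $v_2=\pi(u_2)$ in place of $v_2=u_2$.

Because $q_k\ge3$ and $\pi$ has no fixed point, each vertex $v$ meets exactly $2f_{q_1}(v_1)=a(v_1)$ of these edges. Thus $c_1=0$. The edges are aligned, since from $u$ to $v$ the term $a$ increases by at least 2 and $b_2$ decreases by at most 1. Each of them changes coordinate 1 and preserves coordinate 3.

*Cross edges of colours 2 and 3.* Let $g=2q_1+1$, and let $r\ge3$ be the largest odd integer not exceeding $q_k$. For $1\le z<r$, put $j=2$ if $z$ is odd and $j=3$ if $z$ is even. Between layers $z$ and $z+1$, give colour $j$ to $gz$ different $\tau$-matchings satisfying
$$\tau_j\ne0\quad\text{and}\quad(\tau_1=0\ \text{ or }\ \tau_3\ne0).$$
The second condition ensures that no edge of colour 1 is used.

There are enough such $\tau$. For $j=2$ their number is at least
$$(q_2-1)\bigl(q_1(q_3-1)+1\bigr)\ge(q_k-1)g.$$
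For $j=3$ it is at least $q_1q_2(q_3-1)\ge(q_k-1)g$.

In each of the colours 2 and 3, a layer is joined to at most one other layer, so (B) holds. The values $c(z)/g$ for $z=1,\dots,r$ are
$$1,\ 3,\ \dots,\ 2r-3,\ r-1,$$
and $c(q_k)=0$ if $q_k=r+1$. These values are distinct because $r-1$ is even and positive. As $g>a(q_1)-a(1)$, (C) holds. Lemma 4 completes the proof. ∎

### 2.3 Proof of Theorem 1(b)

Now $q_1\ge q_2\ge q_3\ge8$. Take $a=f_{q_1}$, so that $a(q_1)-a(1)=q_1$. Let $B_2$ consist of the isolated vertex 1 and an order-preserving copy of $F_{q_2-1}$ on $\{2,\dots,q_2\}$.

For $s=1$, the left side of (A) is $q_1$ and the right side is at most $q_2-1$. For $s=2$, the left side is at least $q_1-2$ and the right side is at most $q_2-3$. So (A) holds. Put $g=q_1+1$.

*Cross edges of colour 2.* Pair layers $z$ and $z+1$ for each positive $z\in\{q_3-1,q_3-3,\dots\}$. Layer 1 is unpaired if $q_3$ is odd. Between each such pair, give colour 2 to $(z-1)g$ different $\tau$-matchings with $\tau_2\ne0$. This is possible because
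$$(q_3-2)(q_1+1)\le q_1(q_2-1).$$

*Cross edges of colour 1.* Let $U$ be the set of upper layers of the pairs, and let $L$ be the set of all other layers. Both have at least four members.

Let $A_L=F_{q_1}$. Obtain $A_U$ from $F_{q_1}$ by adding a complete graph and a Hamilton cycle that avoids the double edges of $F_{q_1}$. Such a cycle exists by Dirac's theorem, since $q_1-3\ge q_1/2$. Both multigraphs have multiplicities at most 3. Their degree functions are $a$ and $a+g$, respectively.

Order each $S\in\{L,U\}$ cyclically. For $x<x'$ of multiplicity $\mu$ in $A_S$, join $(x,y,z)$ to $(x',y,z')$ in colour 1 whenever $z\in S$ and $z'$ is one of the next $\mu$ members of $S$ after $z$. These edges are aligned. They are different from the cross edges of colour 2, which join $L$ to $U$.

We obtain $c_1=0$ on $L$ and $c_1=g$ on $U$, so (B) holds. Also $c(z)=(z-1)g$ for every $z$, so (C) holds. Apply Lemma 4. ∎

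## 3. Two colours

Call the colours red and blue, and let $\delta_R,\delta_B$ be their minimum degrees. In a $(p,q)$-good colouring, $p$ is the bound for red.

**Lemma 5.** Take a $(p,q)$-good colouring of $K_n$, and let $1\le s\le\min(p,\delta_R)$. Add a red $K_s$ joined in blue to all old vertices. The result is $(p,q+1)$-good, with minimum red degree $s-1$ and minimum blue degree $\delta_B+s$. The same statement holds with the colours interchanged.

*Proof.* The red graph gains one component of order $s\le p$ and is otherwise unchanged.

The new vertices have smaller red degree, and hence larger blue degree, than every old vertex. They span no blue edge. So only the last vertex of a blue degree-monotone path can be new. All old blue degrees increase by $s$, so such a path has at most $q$ old vertices.

The minimum degrees are as stated, since the new vertices have blue degree $n>\delta_B+s$. ∎

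**Corollary 6.** Suppose that a $(p,q)$-good colouring on $pq-e$ vertices has $\delta_R\ge p$ and $\delta_B+p>q$. Then there is a $(p',q')$-good colouring on $p'q'-e$ vertices whenever $(p',q')$ equals $(p+j,q+j)$ or $(p+j,q+j+1)$ with $j\ge0$. The same statement holds with the colours interchanged.

*Proof.* Use Lemma 5 to add a red $K_p$ and then a blue $K_{q+1}$. This gives the cases $(p,q+1)$ and $(p+1,q+1)$. The last colouring has minimum red degree $p+q$ and minimum blue degree $q$, so it satisfies the hypotheses again. ∎

It remains to find starting colourings with $e=0$.

**Lemma 7.** For every $t\ge5$ there is a $(3t,14)$-good colouring on $42t$ vertices with $\delta_R\ge3t$ and $\delta_B\ge14$.

*Proof.* Define a $14\times14$ matrix $E$ with entries in $\{0,\dots,t\}$. Its first seven rows are
$$\left(\begin{array}{ccccccc|ccccccc}
0&1&2&t&0&0&0&0&0&0&0&0&0&t-5\\
t&0&0&3&1&0&0&0&0&0&0&0&0&t-5\\
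0&t&0&0&5&0&1&0&0&0&0&0&0&t-5\\
0&0&t&0&t-2&5&0&0&0&0&0&0&0&0\\
0&0&0&0&0&t&5&0&0&0&0&0&3&t-1\\
0&0&0&0&0&0&t&0&0&0&3&4&3&t-1\\
0&0&0&0&0&0&0&0&2&4&3&4&t-1&t-1
\end{array}\right).$$
For $i\ge8$, let $E_{ij}=t$ if $8\le j<i$, let $E_{ij}=t-1$ if $j>i$, and let $E_{ij}=0$ otherwise.

Take disjoint *blocks* $X_1,\dots,X_{14}$ of size $2t$ and $Y_1,\dots,Y_{14}$ of size $t$. Make each $X_i\cup Y_i$ a red clique. For $i\ne j$, join each of the two halves of $X_i$ to $Y_j$ by a red $E_{ij}$-regular bipartite graph. All other edges are blue.

Let $\alpha_i$ be the $i$th row sum of $E$, and let $\beta_i$ be twice the $i$th column sum. The red degree is $3t-1+\alpha_i$ on $X_i$ and $3t-1+\beta_i$ on $Y_i$. The values are as follows.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\alpha_i$ | $2t-2$ | $2t-1$ | $2t+1$ | $2t+3$ | $2t+7$ | $2t+9$ | $2t+11$ |
| $\beta_i$ | $2t$ | $2t+2$ | $2t+4$ | $2t+6$ | $2t+8$ | $2t+10$ | $2t+12$ |

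| $i$ | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|
| $\alpha_i$ | $6t-6$ | $6t-5$ | $6t-4$ | $6t-3$ | $6t-2$ | $6t-1$ | $6t$ |
| $\beta_i$ | $12t$ | $12t+2$ | $12t+4$ | $12t+6$ | $12t+8$ | $14t$ | $24t-48$ |

Since $t\ge5$, the red degree increases strictly along the sequence
$$X_1,X_2,Y_1,X_3,Y_2,X_4,Y_3,Y_4,X_5,Y_5,X_6,Y_6,X_7,Y_7,\ X_8,\dots,X_{14},\ Y_8,\dots,Y_{14}.$$

For $j\ge i$, the block $X_i$ precedes $Y_j$. For $j<i$, it precedes $Y_j$ exactly when
$$(i,j)\in\{(2,1),(3,2),(4,3)\}\quad\text{or}\quad 8\le j<i.$$
In these positions $E_{ij}=t$, and all other entries below the diagonal are 0.

It follows that every red edge between different blocks goes from an $X$-block to a later $Y$-block. A red degree-monotone path therefore meets at most one $X$-block and one $Y$-block, and has at most $3t$ vertices.

It also follows that two blocks are completely joined in red whenever the index of the earlier one is at least the index of the later one. Along a blue degree-monotone path the red degree does not increase, so the block index strictly decreases. Such a path has at most 14 vertices.

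Finally, $\delta_R=5t-3\ge3t$. Each vertex is joined in blue to the 13 other blocks with the same letter, so $\delta_B\ge13t\ge14$. ∎

**Proof of Theorem 1(c).** Apply both versions of Corollary 6 to Lemma 7. We obtain a $(p,q)$-good colouring on $pq$ vertices for each pair $(p,q)$ of the form
$$(3t+j,\,15+j),\qquad(3t+j,\,14+j),\qquad(3t+1+j,\,14+j),$$
where $t\ge5$ and $j\ge0$. These include all $p\ge q\ge15$: write $p-q+14=3t+\varepsilon$ with $\varepsilon\in\{-1,0,1\}$. The case $p<q$ follows by symmetry. ∎

**Proof of the last assertion of Theorem 1.** A red $K_{2,3}$ with blue complement is $(2,3)$-good and has $(\delta_R,\delta_B)=(2,1)$. Use Lemma 5 to add, in order, a red $K_2$, a blue $K_3$, a red $K_3$, a blue $K_5$ and a blue $K_4$. The successive values of $(\delta_R,\delta_B)$ are
$$(1,3),\ (4,2),\ (2,5),\ (7,4),\ (11,3),$$
so each step is permitted. The result is $(5,5)$-good and has 22 vertices. Corollary 6 with $e=3$ gives a $(q,q)$-good colouring on $q^2-3$ vertices for every $q\ge5$. ∎

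## 4. Paths on three vertices: the upper bound

The key inequality, (3) below, is a quantitative version of the lemma on "illusive" graphs in [1].

Take a $(2,\dots,2)$-good $k$-colouring of $K_n$. In $G_i$, no vertex $v$ has distinct neighbours $u,w$ with $d_i(u)\le d_i(v)\le d_i(w)$. In particular, an edge of $G_i$ whose ends have equal degree is an isolated edge.

Put $v_i=1$ if $v$ has a neighbour of smaller degree in $G_i$. Also put $v_i=1$ at exactly one end of each isolated edge of $G_i$. In all other cases put $v_i=0$. Every edge of colour $i$ then joins a vertex labelled 0 to a vertex labelled 1. Unless the edge is isolated, the end labelled 1 has strictly larger degree.

The labels identify the vertex set with a subset of $\{0,1\}^k$. Call the $D=2^k-n$ missing points *holes*. Let $z_i$ be the number of holes with $i$th coordinate 0, and put $Z=\sum_i z_i$. At most one hole has no zero coordinate, so $Z\ge D-1$. Also
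$$\Delta_i:=\sum_v(1-2v_i)=D-2z_i.$$

Let $I_i$ be the set of ends of isolated edges of $G_i$, and put $\omega_i(v)=2d_i(v)+1-2v_i>0$. We claim that
$$\sum_{v\notin I_i}\frac1{\omega_i(v)}\le\Delta_i. \tag{3}$$
A non-isolated edge $uv$ of colour $i$ with $u_i=0$ and $v_i=1$ satisfies $2/\omega_i(u)\ge2/\omega_i(v)$. Summing over these edges gives
$$\sum_{u\notin I_i,\ u_i=0}\Bigl(1-\frac1{\omega_i(u)}\Bigr)\ \ge\sum_{v\notin I_i,\ v_i=1}\Bigl(1+\frac1{\omega_i(v)}\Bigr).$$
This is (3), because $I_i$ contributes 0 to $\Delta_i$.

Next we claim that
$$\sum_i|I_i|\le n+2Z. \tag{4}$$
Call an edge *short* if its ends differ in exactly one coordinate. That coordinate must be its colour. The short edges that are isolated in their colour form a matching. Indeed, if $vu$ and $vw$ were two of them, of colours $i$ and $j$, then $uw$ would have colour $i$ or $j$, contradicting isolation. So short edges contribute at most $n$ to (4).

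Now take an isolated edge of colour $i$ that is not short, and let $v$ be its end with $v_i=1$. Flipping coordinate $i$ of $v$ gives a hole, since otherwise $v$ would meet a second edge of colour $i$. So there are at most $z_i$ such edges. This proves (4).

Suppose that $D\le(k-1)/2$, and put $S=\sum_i\Delta_i=kD-2Z$. By (3),
$$0\le S\le kD\le k(k-1)/2\le n .$$
Hence $2Z\le n$, and $\sum_{i,v}\omega_i(v)=2n(n-1)+S\le2n^2$. By (4), at least $(k-1)n-2Z\geq 0$ pairs $(i,v)$ satisfy $v\notin I_i$. Cauchy–Schwarz over these pairs, together with (3), gives
$$\bigl((k-1)n-2Z\bigr)^2\le2n^2S.$$
Consequently,
$$kD\ge\frac{(k-1)^2}{2}+2Z\Bigl(1-\frac{k-1}{n}\Bigr). \tag{5}$$

The last term is nonnegative, so $D>(k-2)/2$. Thus $k$ is odd and $D=(k-1)/2$. Since $2Z\ge k-3$, (5) now gives
$$\frac{k-1}{2}\ge(k-3)\Bigl(1-\frac{k-1}{n}\Bigr).$$
This is false for $k\ge7$, because then $(k-1)/n\le (k-1)/2^{k-1}<1/4$.

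Therefore $D\ge\lceil k/2\rceil$ unless $k\in\{3,5\}$. This proves the upper bound in Theorem 2. ∎

## 5. Paths on three vertices: the lower bound

In this section $k$ is sufficiently large, $N=2^k$, and colours and coordinates are indexed modulo $k$. All implied constants are absolute.

For $V\subseteq\{0,1\}^k$, the four *cells* of colour $i$ are
$$V_i^{xy}=\{v\in V:v_i=x,\ v_{i+1}=y\}\qquad(x,y\in\{0,1\}).$$
Colour $i$ is *admissible* for a pair $uv$ if $u_i\ne v_i$ and $u_{i+1}=v_{i+1}$. Every pair of distinct vertices has an admissible colour, except for *antipodal* pairs, which differ in all coordinates.

### 5.1 Realizing prescribed degrees

**Lemma 8.** Let $V\subseteq\{0,1\}^k$ omit at most $k$ points. Let $H$ be a graph on $V$ that has no antipodal edge and whose complement has maximum degree at most $k^2$. Suppose that integers $h_i(v)$ satisfy, for all $i,v,y$,
$$|h_i(v)-N/k|\le k^3,\qquad \sum_i h_i(v)=\deg_H(v),\qquad \sum_{v\in V_i^{0y}}h_i(v)=\sum_{v\in V_i^{1y}}h_i(v).$$
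Then the edges of $H$ can be given admissible colours so that $d_i(v)=h_i(v)$ for all $i$ and $v$.

*Proof.* Call colours $i,j$ *far* if $\{i,i+1\}\cap\{j,j+1\}=\emptyset$. Each colour is far from all but three colours.

**Step 1: a random colouring.** Independently give each edge a uniformly random admissible colour. If this is done for all non-antipodal pairs of the whole cube, cyclic symmetry shows that every expected colour degree is $(N-2)/k$. In $H$ it is therefore $N/k+O(k^2)$. Chernoff's bound and a union bound give a colouring with the following two properties.

- **(P1)** $|d_i(v)-h_i(v)|\le N^{2/3}$ for all $i,v$.
- **(P2)** Let $i,j$ be far, and let $u\ne v$ agree in coordinates $i,i+1,j,j+1$. Then there are at least $N/(20k^2)$ vertices $w$ such that $uw$ has colour $i$, $vw$ has colour $j$, and both colours are admissible for both edges.

For (P2), there are $N/16-O(k^2)$ common neighbours $w$ with the required admissibility. Each receives the required colours with probability at least $1/k^2$, independently of the others.

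**Bookkeeping.** We correct this colouring using $O(kN^{5/3})$ recolourings. In Step 3 we also place $O(kN^{5/3})$ tokens on vertices.

The *weight* of a vertex is the number of recolourings made so far on its edges, plus twice the number of tokens it holds. A vertex is *fresh* if its weight is less than $N^{4/5}$. The total weight is always $O(kN^{5/3})$, so only $O(kN^{13/15})=o(N/k^2)$ vertices are not fresh.

We shall keep every weight $O(N^{4/5})$. It follows that, whenever we use (P2), we can choose $w$ fresh and such that neither $uw$ nor $vw$ has been recoloured. We always do so.

**Step 2: correcting the cell totals.** Let class $(i,y)$ consist of the colour-$i$ edges between $V_i^{0y}$ and $V_i^{1y}$. Its target size is $\sum_{v\in V_i^{0y}}h_i(v)$. The targets sum to $|E(H)|$. By (P1), the absolute differences between the sizes and the targets sum to at most $kN^{5/3}$.

If $i,j$ are far, we can transfer an edge from class $(i,y)$ to class $(j,y')$. Choose a fresh $u$ with $u_{i+1}=y$ and $u_{j+1}=y'$. Apply (P2) with any suitable $v$, and recolour $uw$ from $i$ to $j$. If $i,j$ are not far, make two transfers through a colour far from both.

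After at most $kN^{5/3}$ recolourings, all between fresh vertices, every class has its target size. Now the errors $r_i(v)=d_i(v)-h_i(v)$ satisfy
$$\sum_i r_i(v)=0\ \text{ for each }v,\qquad \sum_{v\in V_i^{xy}}r_i(v)=0\ \text{ for each }i,x,y. \tag{6}$$
Also $\sum_{i,v}|r_i(v)|=O(kN^{5/3})$, and $\sum_i|r_i(v)|=O(N^{4/5})$ for each $v$.

**Step 3: cancelling the errors.** Write each vector $(r_i(v))_i$ as a sum of at most $\sum_i|r_i(v)|$ vectors $e_i-e_j$ with $i,j$ far, where $e_i$ is the $i$th unit vector. This is possible by (6) and the identity
$$e_i-e_j=(e_i-e_l)+(e_l-e_j). \tag{7}$$
For each term, place a *token* $(i,j)$ on $v$. Regard it as an arc from the colour-$i$ cell containing $v$ to the colour-$j$ cell containing $v$. By (6), every cell has equal in-degree and out-degree. So the tokens decompose into closed directed trails, each of length at least 2.

A token $(i,j)$ on $u$ can be *moved* to any other vertex $v$ in the same two cells. To do so, choose $w$ by (P2) and interchange the colours of $uw$ and $vw$. This subtracts $e_i-e_j$ from the error at $u$, adds it to the error at $v$, and changes no other degree. By (7), tokens on a single vertex can also be split or merged without recolouring.

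A closed trail of length 2 is removed by moving one token to the vertex holding the other, where the two cancel.

In a longer trail, take three consecutive tokens $S_0\to S_1\to S_2\to S_3$. Choose a colour $l$ far from the colours of all these cells. Use (7) to split the middle token into $S_1\to S\to S_2$, where $S$ is a cell of colour $l$.

The colours of $S_0,S_1,S$ are pairwise far, so $|S_0\cap S_1\cap S|\ge N/64-k$. Move the tokens $S_0\to S_1$ and $S_1\to S$ to a fresh vertex of this intersection, and merge them into $S_0\to S$. In the same way, merge $S\to S_2$ and $S_2\to S_3$ into $S\to S_3$. This shortens the trail by one, using at most four moves. Every token still involves two far colours.

Repeating this removes all tokens with $O(kN^{5/3})$ recolourings. In one shortening or cancellation, each token initially involved is removed from its vertex at a cost of at most two recolourings there, which does not increase the weight. All other increases are $O(1)$ and occur at vertices that were fresh when chosen. So every weight remains $O(N^{4/5})$, as required.

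When no tokens remain, all errors are zero. ∎

### 5.2 Choosing the degrees

Let $D=\lceil k/2\rceil+2$. Obtain $V$ from $\{0,1\}^k$ by deleting the all-ones vector $\mathbf 1$ and the vectors $\mathbf 1-e_j$ for $1\le j<D$. Then $n=|V|=N-D$, and
$$\Delta_i=\sum_{v\in V}(1-2v_i)=\begin{cases}D-2,&1\le i<D,\\ D,&D\le i\le k.\end{cases}$$

Put $g_i=\lceil N/k\rceil$ for $1\le i<k$, and choose $g_k=N/k+O(k)$ so that $\sum_i g_i=n-1$. Define
$$R_i=\sum_{v\in V}(1-2v_i)(g_i+v_i-v_{i+1})=g_i\Delta_i-|\{v\in V:v_i\ne v_{i+1}\}|.$$
For $i<k$ we have $R_i\ge(N/k)(k/2)-N/2=0$. For every $i$,
$$R_i=(\Delta_i-k/2)\,N/k+O(k^2).$$
Thus $0\le R_i\le3N/k$ for all $i$, and $R_i\ge N/k$ for $D\le i\le k$. Also $\sum_iR_i\equiv n(n-1)\equiv0\pmod2$.

The sum of the $R_i$ is even, and no $R_i$ exceeds half of it. Hence there is a loopless multigraph on $[k]$ with degrees $R_1,\dots,R_k$. It has $O(N)$ edges.

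Start with $\varepsilon_i(v)=0$ for all $i,v$. For each edge $ij$ of this multigraph, choose a vertex $v$ with $v_i=1$ and $v_j=0$. Increase $\varepsilon_i(v)$ by one and decrease $\varepsilon_j(v)$ by one. There are always at least $N/4-D$ choices, so by taking a least-used one we use each vertex $O(1)$ times.

Our target degrees are
$$t_i(v)=g_i+v_i-v_{i+1}+\varepsilon_i(v).$$
They satisfy $\sum_i t_i(v)=n-1$. Since $\varepsilon_i(v)\ge0$ when $v_i=1$ and $\varepsilon_i(v)\le0$ when $v_i=0$, we have
$$t_i(u)>t_i(v)\quad\text{whenever }u_i=1,\ v_i=0\text{ and }u_{i+1}\le v_{i+1}. \tag{8}$$

Moreover, $\sum_v(1-2v_i)t_i(v)=R_i-\sum_v|\varepsilon_i(v)|=0$. We may therefore define
$$A_i=\sum_{v\in V_i^{10}}t_i(v)-\sum_{v\in V_i^{00}}t_i(v)=\sum_{v\in V_i^{01}}t_i(v)-\sum_{v\in V_i^{11}}t_i(v). \tag{9}$$
Here $|V_i^{00}|=N/4$ and $|V_i^{10}|\in\{N/4-1,N/4\}$, so $A_i=N/4+O(N/k)$.

### 5.3 Completing the colouring

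We first *precolour* exactly $A_i$ edges between $V_i^{10}$ and $V_i^{01}$ with colour $i$, for each $i$. We require that every antipodal pair is precoloured and that each vertex meets at most $k^2$ precoloured edges.

Since $\mathbf 1\notin V$, every antipodal pair in $V$ joins $V_i^{10}$ to $V_i^{01}$ for some $i$. Give each pair a uniformly random such colour, independently. By cyclic symmetry of the whole cube, each colour is used at most $N/(2k)$ times in expectation. By Chernoff's bound, some outcome uses each colour $i$ at most $N/k<A_i$ times.

Add the remaining precoloured edges greedily. There are never more than $kN$ precoloured edges, so at most $2N/k$ vertices meet $k^2$ of them. Every cell therefore contains at least $N/5$ vertices that meet fewer than $k^2$, and a suitable uncoloured pair always exists.

Let $H$ be the graph of uncoloured pairs. Let $h_i(v)$ be $t_i(v)$ minus the number of precoloured edges of colour $i$ at $v$. Then $h_i(v)=N/k+O(k^2)$ and $\sum_i h_i(v)=\deg_H(v)$. By (9), the last hypothesis of Lemma 8 also holds.

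Lemma 8 completes the colouring of $K_n$ so that $d_i(v)=t_i(v)$ for all $i,v$. Every edge of colour $i$, whether admissible or precoloured, can be written as $uv$ with $u_i=1$, $v_i=0$ and $u_{i+1}\le v_{i+1}$. By (8), coordinate $i$ strictly increases along any degree-monotone path of colour $i$. Such a path has at most two vertices.

Hence $M_k(3)\ge n+1=2^k-\lceil k/2\rceil-1$, which completes the proof of Theorem 2. ∎
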